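\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Testing Strong Connectivity in the Orientation Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

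\maketitle

\begin{abstract}
We consider the orientation model of massively parametrized property testing, in which an undirected graph is known in full and an orientation of its edges is accessed through queries. We prove that strong connectivity is testable for every underlying graph, answering a question that goes back to the introduction of the model. The test is non-adaptive, has $1$-sided error, and makes $(1/\epsilon)^{O(1/\epsilon)}$ queries, whatever the size, degrees or structure of the graph. We then show that the distance from strong connectivity can be \emph{estimated} to within $\epsilon$ using $2^{\poly(1/\epsilon)}$ queries. In the other direction, every non-adaptive test needs $2^{\Omega(1/\epsilon)}$ queries on some graphs, so our test is optimal among non-adaptive ones up to a logarithmic factor in the exponent. Satisfaction of read-once And/Or formulas is a special case of the problem, in which the graph is series-parallel.
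\end{abstract}

\section{Introduction}

A \emph{property test} reads a few locations of its input, and has to distinguish inputs that have a given property from inputs that must be changed in more than an $\epsilon$ fraction of their locations to acquire it. A property is \emph{testable} if the number of queries can be bounded in terms of $\epsilon$ alone. The subject originates in the work of Blum, Luby and Rubinfeld~\cite{BLR}, Rubinfeld and Sudan~\cite{RS}, and Goldreich, Goldwasser and Ron~\cite{GGR}.

In a \emph{massively parametrized} problem, the property is specified by a structure that is as large as the input. The algorithm may study this structure at no cost, but its query complexity should not depend on it. Newman~\cite{New02} proved such a result for oblivious read-once branching programs of bounded width, and Halevy, Lachish, Newman and Tsur~\cite{HLNT07} proved one for read-twice CNF formulas. Fischer, Goldhirsh and Lachish~\cite{FGL} gave tests for Boolean read-once formulas, and distance estimators for monotone ones. Their algorithms recurse on the tree of the formula. A read-once And/Or formula is a connectivity condition on a series-parallel network, and so it is natural to ask what happens in an arbitrary network, where there is no tree to recurse on.

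The standard setting for this question is the \emph{orientation model} of Halevy, Lachish, Newman and Tsur~\cite{HLNT05}. The parameter is an undirected graph $G$ with $m$ edges, the input is an orientation of $G$, and distance is measured by edge reversals. Strong connectivity is one of the motivating examples in~\cite{HLNT05}. Chakraborty, Fischer, Lachish, Matsliah and Newman~\cite{CFLMN} proved that having a directed path between two given vertices is testable, by a reduction to branching programs. Fischer, Lachish, Matsliah, Newman and Yahalom~\cite{FLMNY} proved that being Eulerian is not testable. To the best of our knowledge, the testability of strong connectivity itself has remained open; see~\cite{New10} for a survey of the area.

The problem is different from its counterpart in the bounded-degree model~\cite{BR}. There edges may be added, and it suffices to search for small source and sink components. In the orientation model a far input has $\Omega(\epsilon m)$ disjoint directed cuts of size $O(1/\epsilon)$, but both sides of each cut may be huge, and its edges may be far apart. There also need not be any pair of vertices that many of these cuts separate. Sampling edges independently finds one of the cuts with $m^{1-\Omega(\epsilon)}$ queries, and we know of no better earlier bound for general graphs.

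We prove that strong connectivity is testable. Section~\ref{sec:prelim} contains the definitions, the formal statement of the results, and a way of dividing the circulations of $G$ into levels. Section~\ref{sec:test} presents the test. Its core is a random walk that builds a cut one edge at a time. The edges chosen so far determine a circulation, and the next edge is drawn with probability proportional to its squared flow. The walk can start along one directed cut and continue along another, provided that the two exchanged parts have the same inner product with every circulation. We show that such exchanges are almost always plentiful. This rests on two facts: an entropy inequality for the lattice of integer circulations, and a linear bound on the number of ways in which non-crossing small cuts can separate a set of terminals.

In Section~\ref{sec:est} we use the same walk to estimate the distance from strong connectivity. Section~\ref{sec:time} discusses running times. In Section~\ref{sec:lower} we prove that non-adaptive tests need exponentially many queries in $1/\epsilon$. We do not determine whether an adaptive test can do with polynomially many.

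Several ingredients have antecedents. Discarding the witnesses that contain a rare part is a step used by Czumaj, Monemizadeh, Onak and Sohler~\cite{CMOS} and by Esperet and Norin~\cite{EN} to find small subgraphs in planar and minor-free graphs. Since planar duality turns cuts into cycles, these works are the closest to ours in spirit. Our entropy inequality is a variant of the volumetric lower bound on the covering radius of a lattice due to Kannan and Lov\'asz~\cite{KL}, and of its extension to chains of sublattices by Dadush~\cite{Dad}. Sampling edges by electrical quantities is familiar from~\cite{SS}. The last stage of the estimator is a standard parallel algorithm for covering programs~\cite{LN,KMW}, simulated locally as in~\cite{PR}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G=(V,E)$ is a $2$-edge-connected graph with $m\geq 2$ edges. Parallel edges are allowed. Nothing is lost by this assumption, because a graph that is disconnected or has a bridge has no strongly connected orientation. We assume that $0<\epsilon\le 1/2$.

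\subsection{Orientations, cuts and testing}

Fix a reference direction for every edge. An \emph{orientation} is a vector $\sigma\in\{-1,1\}^E$, where $\sigma(e)=1$ means that $e$ points in its reference direction. We write $\dist(\sigma)$ for the least number of edges whose reversal makes $\sigma$ strongly connected, and call $\sigma$ \emph{$\epsilon$-far} if $\dist(\sigma)>\epsilon m$.

For $\emptyset\neq X\subsetneq V$, the \emph{cut} $\partial X$ is the set of edges with exactly one end in $X$. Its \emph{sides} are $X$ and $V\setminus X$. A cut is a \emph{bond} if both sides induce connected subgraphs, and it is \emph{directed} if all its edges point to the same side. An orientation is strongly connected if and only if it has no directed cut. Two cuts \emph{cross} if each side of one intersects each side of the other.

\begin{definition}[test and estimator]
Consider a randomized algorithm that knows $G$ and may query values $\sigma(e)$. It is an \emph{$\epsilon$-test} if it accepts every strongly connected $\sigma$, and rejects every $\epsilon$-far $\sigma$, each with probability at least $2/3$. It has \emph{$1$-sided error} if it never rejects a strongly connected $\sigma$. It is an \emph{$\epsilon$-estimator} if for every $\sigma$, with probability at least $2/3$, it returns $\eta$ with $|\eta-\dist(\sigma)/m|\le\epsilon$. It is \emph{non-adaptive} if its queries do not depend on the answers.
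\end{definition}

\begin{theorem}[Main Theorem]
The following hold, with absolute implied constants.
\begin{itemize}
\item For every $G$, strong connectivity has a non-adaptive $1$-sided $\epsilon$-test with $(1/\epsilon)^{O(1/\epsilon)}$ queries (Corollary~\ref{cor:test}).
\item For every $G$, it has a non-adaptive $\epsilon$-estimator with $2^{O(\epsilon^{-5}\log^2(1/\epsilon))}$ queries (Theorem~\ref{thm:est}).
\item For every small enough $\epsilon$ there are arbitrarily large graphs on which every non-adaptive $\epsilon$-test, even with $2$-sided error, makes $2^{\Omega(1/\epsilon)}$ queries (Theorem~\ref{thm:lower}).
\end{itemize}
\end{theorem}

To see that And/Or formulas are a special case, represent a read-once formula by a network with terminals $s$ and $t$. A variable is an edge, And is series composition, and Or is parallel composition. Direct all edges from $s$ towards $t$, and give each edge a parallel copy that points backwards exactly when its variable is $1$. This orientation is strongly connected if and only if $t$ reaches $s$. Every simple path from $t$ to $s$ traverses all its edges backwards, so $\dist(\sigma)$ is exactly the number of variables that must be changed to satisfy the formula. For this special case the test of~\cite{FGL} has a better dependence on $\epsilon$ than ours.

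\subsection{Farness and families of directed cuts}

A \emph{dijoin} is a set of edges that meets every directed cut. We use two classical theorems.
\begin{itemize}
\item (Lucchesi and Younger~\cite{LY}.) In an orientation of a connected graph, the minimum size of a dijoin equals the maximum number of edge-disjoint directed cuts.
\item (Boesch and Tindell~\cite{BT}.) Suppose that some edges of a $2$-edge-connected graph are directed, and that every vertex reaches every other when the remaining edges may be used both ways. Then the remaining edges can be directed to give a strongly connected orientation.
\end{itemize}

\begin{definition}[tidy family]
A family of directed bonds is \emph{tidy} if its members are pairwise edge-disjoint and no two of them cross.
\end{definition}

The next lemma is known. Its proof is the usual uncrossing argument~\cite{Lov}.

\begin{lemma}\label{lem:pack}
Every orientation $\sigma$ has a dijoin with $\dist(\sigma)$ edges and a tidy family with $\dist(\sigma)$ members.
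\end{lemma}

\begin{proof}
Let $\nu$ be the common value in the Lucchesi--Younger theorem. Every directed cut needs a reversal, so $\dist(\sigma)\ge\nu$. Making the edges of a dijoin two-way lets every vertex reach every other, so $\dist(\sigma)\le\nu$ by the Boesch--Tindell theorem.

Among all families of $\nu$ edge-disjoint directed cuts $\partial X$, where $X$ is the side that the edges enter, choose one that minimizes $\sum|X|\,|V\setminus X|$. Every member is a bond, since the components of a disconnected side would split it into several directed cuts. Suppose that $\partial X$ and $\partial Y$ cross. No edge joins $X\setminus Y$ to $Y\setminus X$, as it would have to enter both $X$ and $Y$. Hence $\partial(X\cap Y)$ and $\partial(X\cup Y)$ are directed cuts that partition $\partial X\cup\partial Y$. Using them instead lowers the sum by $2|X\setminus Y|\,|Y\setminus X|$, a contradiction.
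\end{proof}

\subsection{Classes of edge sets}

For $\varphi:V\to\R$, define $\nabla\varphi\in\R^E$ by $\nabla\varphi(e)=\varphi(v)-\varphi(u)$, where the reference direction of $e$ is from $u$ to $v$. The orthogonal complement of the space of all such vectors is the space $\cZ\subseteq\R^E$ of \emph{circulations}. Let $\Pi$ be the orthogonal projection onto $\cZ$. Thus $\Pi y=0$ if and only if $y=\nabla\varphi$ for some $\varphi$. All norms are Euclidean unless marked otherwise.

\begin{definition}[class]
Given $\sigma$ and $A\subseteq E$, let $\sigma_A$ be the vector that equals $\sigma$ on $A$ and $0$ elsewhere. The \emph{class} of $A$ is $[A]=\Pi\sigma_A$. We write $[e]$ for $[\{e\}]$.
\end{definition}

Classes add over disjoint unions, and $\ip{f}{[A]}=\sum_{e\in A}\sigma(e)f(e)$ for every $f\in\cZ$.

\begin{observation}\label{ob:top}
Suppose that $y=\nabla\varphi\neq0$ and that $\sigma(e)y(e)\ge0$ for all $e$. Let $X$ be the set of vertices where $\varphi$ is largest. Then $\partial X$ is a directed cut contained in the support of $y$.
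\end{observation}

\begin{proof}
The function $\varphi$ is not constant, and it does not decrease along any edge directed by $\sigma$. It differs at the two ends of every edge of $\partial X$, so every such edge is in the support of $y$ and enters $X$.
\end{proof}

\begin{observation}\label{ob:bond}
If $C$ is a directed bond then $[C]=0$, and distinct nonempty subsets of $C$ have distinct classes.
\end{observation}

\begin{proof}
We have $\sigma_C=\nabla\one_X$, where $X$ is the side that $C$ enters. If $A,B\subseteq C$ and $[A]=[B]$, then $\sigma_A-\sigma_B=\nabla\varphi$ for a function $\varphi$ that is constant on each of the two connected sides. So $\sigma_A-\sigma_B$ is a multiple of $\sigma_C$, which forces $A=B$ or $\{A,B\}=\{\emptyset,C\}$.
\end{proof}

\subsection{Levels and their scales}\label{sec:levels}

Fix an integer $k\ge1$. Everything in this subsection depends only on $G$ and $k$. Let
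\[
\cS=\{\Pi y: y\in\Z^E,\ \|y\|_1\le k\}.
\]
This finite set spans $\cZ$. Put $r=\dim\cZ$, and choose a basis $b_1,\dots,b_r$ greedily: $b_i$ is an element of $\cS$ outside $\mathrm{span}(b_1,\dots,b_{i-1})$ whose distance $d_i$ from this span is smallest. Let $w_i=\min_{j\le i}d_j^{-2}$, so that $w_1\ge\dots\ge w_r>0$.

\begin{definition}[levels]
Let $\omega_1>\omega_2>\dots$ be the distinct values among the $w_i$, called \emph{scales}. Let $r_\ell$ be the number of indices with $w_i\ge\omega_\ell$. Put $L_0=\{0\}$ and $L_\ell=\mathrm{span}(b_1,\dots,b_{r_\ell})$. The \emph{level} $\lev(x)$ of $x\in\cZ$ is the least $\ell$ with $x\in L_\ell$. The level of an edge set is the level of its class.
\end{definition}

For intuition, on a cycle of length $m$ there is one level, and its scale is $m$. In general, low levels have large scales, and correspond to long and thin parts of the graph.

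\begin{observation}\label{ob:gap}
If $x\in\cS$ has level $\ell\ge1$, then its component $f$ orthogonal to $L_{\ell-1}$ satisfies $\|f\|^2\ge1/\omega_\ell$.
\end{observation}

\begin{proof}
Let $i$ be the first index with $w_i=\omega_\ell$. Then $w_i=d_i^{-2}$, and $d_i$ is the least distance from $L_{\ell-1}$ of an element of $\cS\setminus L_{\ell-1}$.
\end{proof}

There may be many scales, but the next lemma bounds all of them together without losing a factor for their number.

\begin{lemma}\label{lem:entropy}
$\sum_{i=1}^r w_i\le 2\pi\ee\, m<18m$.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_r$ be the fundamental cycles of a spanning tree, viewed as integer circulations. They form a basis of $\cZ$. Let $g_0=\sum_a \xi_az_a$, where the $\xi_a$ are independent and uniform in $[0,1]$. By the integrality theorem for flows there is an integer circulation $z$ with $\lfloor g_0\rfloor\le z\le\lceil g_0\rceil$ coordinate-wise. Choose $z$ as a function of these bounds, and put $g=g_0-z$. Then $\|g\|^2\le m$.

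Let $Y_i=\ip{b_i}{g}$. Since $b_i$ is the projection of an integer vector, its inner product with any integer circulation is an integer. Hence $Y\equiv M\xi\pmod{\Z^r}$, where $M=(\ip{b_i}{z_a})_{i,a}$ is a nonsingular integer matrix. Such a matrix preserves the uniform distribution on the torus $\R^r/\Z^r$. So for every $j$, the vector $(Y_1,\dots,Y_j)$ is uniform modulo $\Z^j$. It therefore has a density bounded by $1$, and its differential entropy is nonnegative.

Let $u_1,\dots,u_r$ be the Gram--Schmidt orthonormalization of $b_1,\dots,b_r$, and let $s_i=\mathrm{E}[\ip{u_i}{g}^2]$. Then $\sum_is_i\le m$. The vector $(Y_1,\dots,Y_j)$ is the image of $(\ip{u_i}{g})_{i\le j}$ under a triangular matrix with diagonal $d_1,\dots,d_j$. Entropy is subadditive, and a real variable with second moment $s$ has entropy at most $\frac12\ln(2\pi\ee s)$. Together with $d_i^2\le1/w_i$ this gives
\[
0\le\sum_{i\le j}\ln\big(2\pi\ee\, s_id_i^2\big)\le\sum_{i\le j}\ln\frac{2\pi\ee\, s_i}{w_i}\qquad\text{for every }j.
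\]
Put $w_{r+1}=0$. Using $t-1\ge\ln t$ and summing by parts,
\[
\sum_{i}(2\pi\ee\, s_i-w_i)\ \ge\ \sum_iw_i\ln\frac{2\pi\ee\, s_i}{w_i}\ =\ \sum_j(w_j-w_{j+1})\sum_{i\le j}\ln\frac{2\pi\ee\, s_i}{w_i}\ \ge\ 0.\qedhere
\]
\end{proof}

\section{Upper Bound for Strong Connectivity}\label{sec:test}

Algorithm~\ref{alg:walk} makes no queries. It draws a random cut of $G$ with at most $k$ edges, or fails. We call each choice of a signed edge a \emph{step}, and call $\Pi y$ the \emph{state}. After the first step, every sign is chosen to oppose the current flow. A step $(e,s)$ \emph{agrees} with $\sigma$ if $s=\sigma(e)$.

\begin{algorithm}[H]
\caption{}\label{alg:walk}
\textbf{Input:} the graph $G$ and an integer $k$.\\
\textbf{Output:} a cut with at most $k$ edges, or ``fail''.
\begin{algorithmic}[1]
\STATE choose $e\in E$ and $s\in\{-1,1\}$ uniformly, and set $y\longleftarrow s\one_e$
\WHILE{$\Pi y\ne0$ and fewer than $k$ steps were made}
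\STATE $\ell\longleftarrow\lev(\Pi y)$
\STATE $f\longleftarrow$ the component of $\Pi y$ orthogonal to $L_{\ell-1}$
\STATE choose $e\in E$ with probability $f(e)^2/\|f\|^2$, and set $s\longleftarrow-\mathrm{sign}(f(e))$
\STATE $y\longleftarrow y+s\one_e$
\ENDWHILE
\STATE \textbf{if} $\Pi y\neq0$ or $y=0$ \textbf{then return} ``fail''
\STATE write $y=\nabla\varphi$ and \textbf{return} $\partial X$, where $X$ is the set of vertices maximizing $\varphi$
\end{algorithmic}
\end{algorithm}

We analyze the algorithm in the presence of edge weights, which it does not know. The weights are needed only for the estimator. The weight of an edge set $A$ is $c(A)=\sum_{e\in A}c(e)$.

\begin{theorem}\label{thm:walk}
Let $k,q\ge1$ be integers, let $0<\gamma\le1$, and let $c:E\to\{0,1,2,\dots\}$. Suppose that $\sigma$ has a tidy family $\cC$ of at least $\gamma m$ cuts, each with at most $k$ edges and weight less than $q$. Then, with probability at least
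\[
\Big(\frac{\gamma}{7200\,q\,k^6}\Big)^{k},
\]
Algorithm~\ref{alg:walk} returns a cut that is directed in $\sigma$ and has weight less than $q$.
\end{theorem}

The theorem follows from Lemma~\ref{lem:clean} and Lemma~\ref{lem:walk} below. We first deduce the test.

\begin{corollary}\label{cor:test}
Strong connectivity has a non-adaptive $1$-sided $\epsilon$-test with $(1/\epsilon)^{O(1/\epsilon)}$ queries.
\end{corollary}

\begin{proof}
Let $k=\lceil2/\epsilon\rceil$ and $p=(7200k^7)^{-k}$. Run Algorithm~\ref{alg:walk} independently $\lceil2/p\rceil$ times, query all edges of the returned cuts, and reject if one of these cuts is directed. A strongly connected orientation is never rejected.

If $\sigma$ is $\epsilon$-far, then by Lemma~\ref{lem:pack} it has a tidy family of more than $2m/k$ cuts. Fewer than $m/k$ of them have more than $k$ edges. Theorem~\ref{thm:walk}, with $\gamma=1/k$, $q=1$ and $c=0$, shows that each run returns a directed cut with probability at least $p$. So the test rejects with probability at least $1-\ee^{-2}>2/3$.
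\end{proof}

\medskip
For the rest of this section, fix $\sigma$, $c$ and $\cC$ as in Theorem~\ref{thm:walk}.

\subsection{Splitting a cut into pieces}

We split every cut of $\cC$ by a rule that looks only at classes, so that similar cuts are split in the same way. Order the vectors of $\cZ$ by level, breaking ties lexicographically.

\begin{definition}[split tree]
The \emph{split tree} of $C\in\cC$ is a binary tree whose nodes are subsets of $C$. Its root is $C$, and its leaves are single edges. A node $B$ with $|B|\ge2$ has children $A$ and $B\setminus A$, where $A$ is the nonempty proper subset of $B$ whose class comes first in the order. We write $\lambda(B)=\lev(A)$.
\end{definition}

The choice of $A$ is unique by Observation~\ref{ob:bond}. Note that $\lambda(B)$ is the least level of any nonempty proper subset of $B$.

\begin{observation}\label{ob:split}
Every internal node $B$ has $\lambda(B)\ge\lev(B)$, and both of its children have level exactly $\lambda(B)$. At the root, $\lambda(C)>\lev(C)=0$.
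\end{observation}

\begin{proof}
The statement about the root follows from Observation~\ref{ob:bond}. We proceed downwards. If $\lambda(B)\ge\lev(B)$, then $[B\setminus A]=[B]-[A]$ lies in $L_{\lambda(B)}$, and by minimality its level is exactly $\lambda(B)$. A subset of a child is a subset of $B$, so every internal child $B'$ has $\lambda(B')\ge\lambda(B)=\lev(B')$.
\end{proof}

\begin{definition}[pieces and parts]
A node $P$ is a \emph{piece} if it is a leaf or $\lambda(P)>\lev(P)$. The \emph{parts} of a piece $P$ with $|P|\ge2$ are the maximal pieces strictly below it in the split tree.
\end{definition}

In particular $C$ itself is a piece, and the parts of a piece partition it.

\begin{observation}\label{ob:parts}
If $P$ is a piece with $|P|\ge2$, then every nonempty proper subset of $P$ that is a union of parts has level exactly $\lambda(P)$.
\end{observation}

\begin{proof}
The children of $P$ have level $\lambda(P)$, and the children of a node that is not a piece have the same level as that node. So all parts have level $\lambda(P)$, and a union of parts has level at most $\lambda(P)$. A nonempty proper subset of $P$ cannot have a smaller level.
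\end{proof}

\subsection{There are few classes}

The following lemma is where we use that the cuts do not cross.

\begin{lemma}\label{lem:few}
For every $\ell\ge1$, the nodes of all the split trees of $\cC$ have at most $200k^3r_\ell$ distinct classes in $L_\ell$.
\end{lemma}

Fix $\ell$. Each of $b_1,\dots,b_{r_\ell}$ is the projection of a vector supported on at most $k$ edges. Let $F$ be the union of these supports. Then $1\le|F|\le kr_\ell$, and every vector of $L_\ell$ is the projection of a vector supported on $F$. Let $H=(V,E\setminus F)$, and let $U$ be the set of endpoints of edges of $F$. We call the vertices of $U$ \emph{terminals}. As $G$ is connected, every component of $H$ contains a terminal.

\begin{definition}[profile and diagram]
The \emph{profile} of $C\in\cC$ is the set of all pairs $([A],[B])$ such that $\emptyset\ne A\subsetneq B\subseteq C$ and $[A],[B]\in L_\ell$.

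If $C\cap F=\emptyset$, the \emph{diagram} of $C$ is the following labelled digraph. Its vertices are the components of $H-C$, each labelled by the set of terminals that it contains. It has an arc from $K$ to $K'$ if some edge of $C$ points from $K$ to $K'$. Two diagrams are \emph{the same} if there is a label-preserving isomorphism between them.
\end{definition}

\begin{lemma}\label{lem:profile}
The profile of $C$ determines the classes in $L_\ell$ of the nodes of its split tree. If $C\cap F=\emptyset$, then the diagram of $C$ determines its profile.
\end{lemma}

\begin{proof}
Levels do not decrease down the split tree, and the root has class $0$. Let $B$ be a node with $[B]\in L_\ell$. No other nonempty subset of $C$ has this class. So $B$ has children of level at most $\ell$ if and only if the profile contains a pair $(a,[B])$. In that case their classes are $a$ and $[B]-a$ for the first such $a$. This proves the first statement.

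For the second, call a real function $\varphi$ on the vertices of the diagram a \emph{potential} if it increases by $0$ or by $1$ along every arc. View $\varphi$ also as a function on $V$, and let $A(\varphi)$ be the set of edges of $C$ along which it increases by $1$. Outside $F$ we have $\nabla\varphi=\sigma_{A(\varphi)}$, and therefore
\[
[A(\varphi)]=-\Pi\Big(\sum_{e\in F}\nabla\varphi(e)\one_e\Big).
\]
This depends only on the values of $\varphi$ at the terminals. Conversely, if $A\subseteq C$ and $[A]\in L_\ell$, then $\sigma_A-y=\nabla\varphi$ for some $\varphi$ and some $y$ supported on $F$. This $\varphi$ is constant on the components of $H-C$, and it is a potential with $A(\varphi)=A$. Finally, whether $A(\varphi)$ is empty, and whether $A(\varphi)\subseteq A(\varphi')$, can be read off the arcs of the diagram. So the diagram determines all pairs in the profile.
\end{proof}

\begin{lemma}\label{lem:diagrams}
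The cuts of $\cC$ that are disjoint from $F$ have at most $96k|F|$ different diagrams.
\end{lemma}

\begin{proof}
Fix a terminal $\rho$, and represent every cut by its side $X$ that does not contain $\rho$. Since the cuts do not cross, any two of these sets are nested or disjoint. Let $\cD$ be a family of such sets whose cuts are disjoint from $F$, have pairwise different diagrams, and either all enter their sets or all leave them. It suffices to prove that $|\cD|\le48k|F|$.

\medskip\noindent\emph{Minimal sets without terminals.}
We show that at most $3|U|$ inclusion-minimal members of $\cD$ contain no terminal. Such a member $X$ is connected in $H$, so it lies in a component $K$ of $H$. The graph $G-X$ is connected and contains $F$, so every component of $K-X$ contains a terminal. The diagram of $\partial X$ is a star centered at $X$ together with isolated vertices. It is thus determined by $K$ and by the partition that the components of $K-X$ induce on the terminals of $K$.

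Fix $K$, and let $u$ be its number of terminals. At most one of the sets in question leaves $K-X$ connected, and if $u=1$ there are no others. Assume that $u\geq2$. The sets are pairwise disjoint and connected, so we may contract each set $X$ to a vertex $v_X$. This does not change the partition that the removal of any one of them induces on the terminals. In the contracted graph take a minimal tree $T$ containing the $u$ terminals. If $K-X$ is disconnected, then $v_X$ is a vertex of $T$ of degree at least $2$.

The tree $T$ has at most $u-2$ vertices of degree at least $3$. These vertices and the terminals divide $T$ into at most $2u-3$ paths. If $v_X$ has degree $2$, then its partition has two blocks, which are the terminals on the two sides of its path. So each path contains at most one such $v_X$. In total $K$ contains at most $3u$ of the sets, and summing over $K$ gives the bound.

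\medskip\noindent\emph{Grouping into chains.}
Mark all terminals, and mark one vertex in each minimal member of $\cD$ that has no terminal. There are at most $4|U|\le8|F|$ marked vertices, and every member of $\cD$ contains one. The intersections of the members with the marked set form a laminar family of nonempty sets, so there are at most $16|F|$ distinct intersections. Members with the same intersection form a chain under inclusion. It remains to show that such a chain has at most $2k+1\le 3k$ members.

\medskip\noindent\emph{The length of a chain.}
For $X$ in the chain, call the components of $H[X]$ \emph{inner} and those of $H[V\setminus X]$ \emph{outer}. Denote their numbers by $i(X)$ and $o(X)$. Each of them contains a marked vertex, because it is either incident with an edge of $F$ or equal to a whole side.

It follows that a component of $H$ lies inside $X$ exactly when all its marked vertices do. The number of such components is constant along the chain. Every other inner component is incident with an edge of $\partial X$, so there are at most $k$ of those. Hence $i(X)$ ranges over an interval of at most $k+1$ integers, and so does $o(X)$ by the same argument.

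Let $X\subsetneq X'$ be in the chain. Every inner component $I$ of $X$ lies in an inner component $I'$ of $X'$. The map $I\mapsto I'$ is onto, because $X$ and $X'$ have the same marked vertices. Likewise every outer component $O'$ of $X'$ lies in an outer component $O$ of $X$, and this map is onto too. So $i(X')\le i(X)$ and $o(X')\ge o(X)$.

Suppose that both are equalities. Then both maps are bijections, and corresponding components have the same marked vertices. We claim that $I$ is adjacent to $O$ if and only if $I'$ is adjacent to $O'$. Take an edge from $I$ to $O$, and continue inside $O$ to a marked vertex. This path in $H$ starts in $I'$ and ends outside $X'$. Its first edge that leaves $X'$ joins $I'$ to a vertex of $O\setminus X'$. That vertex is in $O'$, the only outer component of $X'$ contained in $O$. The converse follows by exchanging the roles of inner and outer. So the two diagrams are the same, contrary to the choice of $\cD$.

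Therefore $o(X)-i(X)$ strictly increases along the chain. It takes at most $2k+1$ values, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
The cuts are edge-disjoint, so at most $|F|$ of them meet $F$. By Lemmas~\ref{lem:profile} and~\ref{lem:diagrams}, there are at most $97k|F|\le97k^2r_\ell$ profiles. Each profile accounts for fewer than $2k$ classes, since a split tree has fewer than $2k$ nodes.
\end{proof}

\subsection{Analysis of the algorithm}

The \emph{signature} of a piece $P$ is the triple $([P],|P|,c(P))$. Put
\[
\delta=\frac{\gamma}{7200\,q\,k^4}\qquad\text{and}\qquad\theta=\frac{\delta}{k^2}.
\]

\begin{lemma}\label{lem:clean}
There is a subfamily $\cC'\subseteq\cC$ of at least $\gamma m/2$ cuts with the following property. If $P$ is a piece of a cut of $\cC'$ and $\ell=\lev(P)\ge1$, then at least $\delta\omega_\ell$ cuts of $\cC'$ have a piece with the same signature as $P$.
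\end{lemma}

\begin{proof}
As long as some signature of level $\ell\ge1$ occurs in at least one but fewer than $\delta\omega_\ell$ of the remaining cuts, delete these cuts. The family that remains has the stated property, and each signature causes deletions at most once.

Let $n_\ell$ be the number of nonzero classes of pieces in $L_\ell$, and let the scale after the last one be $0$. By Lemmas~\ref{lem:few} and~\ref{lem:entropy}, the sum of $\omega_{\lev(x)}$ over all nonzero classes $x$ of pieces is
\[
\sum_\ell(\omega_\ell-\omega_{\ell+1})\,n_\ell\ \le\ 200k^3\sum_\ell(\omega_\ell-\omega_{\ell+1})\,r_\ell\ =\ 200k^3\sum_iw_i\ \le\ 3600k^3m.
\]
Each class appears in at most $kq$ signatures. So at most $3600\,\delta qk^4m=\gamma m/2$ cuts are deleted.
\end{proof}

The next lemma says that once the algorithm has chosen an edge of a piece, it has a fair chance of completing a substitute for that piece. The substitute may be assembled from many different cuts.

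\begin{lemma}\label{lem:walk}
Let $P$ be a piece of a cut of $\cC'$, and let $e\in P$. Suppose that Algorithm~\ref{alg:walk} has made $t$ steps, where $t+|P|-1\le k$, and that its state is $x_0+[e]$ for some $x_0\in L_{\lev(P)}$. Then with probability at least $\theta^{|P|-1}$ it makes $|P|-1$ further steps that agree with $\sigma$, have total weight $c(P)-c(e)$, and bring it to the state $x_0+[P]$.
\end{lemma}

\begin{proof}
We use induction on $|P|$. There is nothing to prove if $|P|=1$. Otherwise let $\lambda=\lambda(P)$. Since $P$ is a piece, both $x_0$ and $[P]$ lie in $L_{\lambda-1}$. Let $P_1$ be the part of $P$ that contains $e$. It has level $\lambda$, so the induction hypothesis applies to it. With probability at least $\theta^{|P_1|-1}$ the algorithm reaches $x_0+[P_1]$, by $|P_1|-1$ agreeing steps of total weight $c(P_1)-c(e)$.

Now suppose that the algorithm has made $t+|Y|-1$ steps and is in the state $x=x_0+[Y]$, where $Y$ is a nonempty proper subset of $P$ that is a union of parts. We show that for some part $Q$ outside $Y$, with probability at least $\theta^{|Q|}$ it reaches $x+[Q]$ by $|Q|$ agreeing steps of total weight $c(Q)$. Repeating this until $Y=P$ proves the lemma.

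By Observation~\ref{ob:parts}, $x$ has level exactly $\lambda$. In particular $x\neq0$, and fewer than $k$ steps were made, so the algorithm makes another step. Let $f$ be the component of $x$ orthogonal to $L_{\lambda-1}$. As $x\in\cS$, Observation~\ref{ob:gap} gives $\|f\|^2\ge1/\omega_\lambda$. Also $\ip{f}{x_0}=\ip{f}{[P]}=0$, and hence
\[
\ip{f}{[P\setminus Y]}=-\ip{f}{[Y]}=-\ip{f}{x}=-\|f\|^2.
\]
Since $|P\setminus Y|\le k$, some part $Q$ outside $Y$ satisfies $\ip{f}{[Q]}\le-|Q|\,\|f\|^2/k$.

By Lemma~\ref{lem:clean}, at least $\delta\omega_\lambda$ cuts of $\cC'$ have a piece $Q'$ with the signature of $Q$. Pick one such piece from each of these cuts. Each of them satisfies
\[
\sum_{e'\in Q'}\sigma(e')f(e')=\ip{f}{[Q]}\le-|Q'|\,\|f\|^2/k,
\]
and so contains an edge $e'$ with $\sigma(e')f(e')\le-\|f\|^2/k$. The algorithm chooses this edge with probability at least $\|f\|^2/k^2$, and if it does then it gives it the sign $\sigma(e')$. These edges are distinct because the cuts are edge-disjoint. So one of them is chosen with probability at least
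\[
\delta\omega_\lambda\cdot\|f\|^2/k^2\ \ge\ \delta/k^2=\theta.
\]

When this happens, the state is $x+[e']$, where $e'\in Q'$ and $x\in L_\lambda=L_{\lev(Q')}$. The number of steps made is $t+|Y|$, and $t+|Y|+|Q'|-1\le k$. Since $|Q'|<|P|$, the induction hypothesis applies to $Q'$. With probability at least $\theta^{|Q|-1}$ the algorithm goes on to $x+[Q']=x+[Q]$ by agreeing steps. Including the step on $e'$, their number is $|Q|$ and their weight is $c(Q')=c(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
With probability at least $\gamma/4\ge\theta$, the first step chooses an edge $e$ of some $C\in\cC'$ and agrees with $\sigma$. Apply Lemma~\ref{lem:walk} with $P=C$, $t=1$ and $x_0=0$. With probability at least $\theta^{k-1}$ the algorithm then reaches the state $[C]=0$ by steps that all agree with $\sigma$, and whose total weight, including the first, is $c(C)<q$. Agreeing steps cannot cancel, so $y\ne0$. By Observation~\ref{ob:top} the returned cut is directed and consists of chosen edges, so its weight is less than $q$. The overall probability is at least $\theta^k$.
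\end{proof}

\section{Estimator for the Distance from Strong Connectivity}\label{sec:est}

\begin{theorem}\label{thm:est}
Strong connectivity has a non-adaptive $\epsilon$-estimator with $2^{O(\epsilon^{-5}\log^2(1/\epsilon))}$ queries. It returns $0$ whenever $\sigma$ is strongly connected.
\end{theorem}

The proof has two stages. We first use Algorithm~\ref{alg:walk} to find one sparse family of cuts that captures the distance of all orientations at once. We then solve a covering problem on this family locally.

For a family $\cH$ of cuts, let $\cH_\sigma$ consist of the members that are directed in $\sigma$. A \emph{fractional cover} of a family is a function $z:E\to[0,\infty)$ with $z(C)\ge1$ for every member $C$. Let $\tau(\cH_\sigma)$ be the least value of $z(E)$ over the fractional covers of $\cH_\sigma$.

\begin{lemma}\label{lem:sparse}
For every $k\ge4$ there is a family $\cH$ of cuts of size at most $k$, with every edge in at most $\Delta=k^{O(k)}$ members, such that every orientation $\sigma$ satisfies
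\[
\dist(\sigma)-4m/k\ \le\ \tau(\cH_\sigma)\ \le\ \dist(\sigma).
\]
\end{lemma}

\begin{proof}
The upper bound holds for any family, because the dijoin of Lemma~\ref{lem:pack} is a cover. Let $p=(7200k^8)^{-k}$, and let $\cH^0$ be the family of cuts returned by $M=\lceil m\ln(4k+4)/p\rceil$ independent runs of Algorithm~\ref{alg:walk}.

Call a pair $(\sigma,c)$, with $c:E\to\{0,\dots,k\}$, \emph{light} if $c(E)/k\le\dist(\sigma)-2m/k$. For a light pair take a tidy family of $\dist(\sigma)$ cuts. At most $c(E)/k$ of them have weight at least $k$, and at most $m/k$ have more than $k$ edges. At least $m/k$ cuts remain. By Theorem~\ref{thm:walk} with $\gamma=1/k$ and $q=k$, the probability that $\cH^0_\sigma$ has no member of weight less than $k$ is at most $\ee^{-pM}\le(4k+4)^{-m}$. There are at most $(2k+2)^m$ light pairs. So with probability at least $1-2^{-m}$, every light pair has such a member. Fix an outcome for which this holds.

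Let $z$ be an optimal fractional cover of $\cH^0_\sigma$. Its values are at most $1$. With $c=\lceil kz\rceil$, every member of $\cH^0_\sigma$ has weight at least $k$, so $(\sigma,c)$ is not light. Hence
\[
z(E)\ge c(E)/k-m/k>\dist(\sigma)-3m/k.
\]

Finally let $\Delta=k^2M/m$. At most $m/k$ edges belong to more than $\Delta$ members of $\cH^0$. Obtain $\cH$ by removing all members that contain such an edge. Adding $1$ on these edges turns a fractional cover of $\cH_\sigma$ into one of $\cH_\sigma^0$, so $\tau$ drops by at most $m/k$.
\end{proof}

Algorithm~\ref{alg:cover} computes a nearly optimal fractional cover, in a number of rounds that does not depend on $m$. It follows the approach of~\cite{LN,KMW}, and we include the analysis for completeness. Put
\[
N=k\ln\Delta,\qquad T=\lceil k(N+\ln\Delta)\rceil,\qquad t_i=\Delta\,\ee^{-i/k}.
\]
For the current $z$, the \emph{demand} of $C\in\cH_\sigma$ is $\ee^{-Nz(C)}$. The \emph{load} of an edge is the total demand of the members of $\cH_\sigma$ that contain it.

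\begin{algorithm}[H]
\caption{}\label{alg:cover}
\textbf{Input:} the family $\cH_\sigma$ and the parameters $k,\Delta$.\\
\textbf{Output:} a function $z:E\to[0,1]$.
\begin{algorithmic}[1]
\STATE $z\longleftarrow0$
\FOR{phase $i=1$ to $T$}
\FOR{round $j=1$ to $k$}
\STATE simultaneously for all edges $e$ of load greater than $t_i$, set $z(e)\longleftarrow z(e)+1/(k^2N)$
\ENDFOR
\ENDFOR
\RETURN $\min\{z,1\}$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:cover}
Algorithm~\ref{alg:cover} returns a fractional cover of $\cH_\sigma$ of total value at most $(1+7/k)\,\tau(\cH_\sigma)$.
\end{lemma}

\begin{proof}
Initially all loads are at most $t_0=\Delta$. Loads never increase, and raising $z(e)$ multiplies the load of $e$ by at most $\ee^{-1/k^2}$. By induction, all loads are at most $t_i$ at the end of phase $i$. As $t_T\le\ee^{-N}$, at the end every member has $z(C)\ge1$. Truncating $z$ at $1$ preserves this.

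Write $\tau=\tau(\cH_\sigma)$, and let $\Psi_i$ be the total demand at the end of phase $i$, with $\Psi_0$ the initial total. Summing the loads with the weights of an optimal cover gives $\Psi_i\le\tau t_i$.

Consider a round of phase $i$ in which a set $R$ of edges is raised. A member containing $a\le k$ of them loses a fraction $1-\ee^{-a/k^2}\ge(1-1/k)\,a/k^2$ of its demand. So the total demand drops by at least $(1-1/k)|R|\,t_i/k^2$, while $z(E)$ grows by $|R|/(k^2N)$. Summing over all rounds, and then summing by parts,
\[
(1-1/k)\,N\,z(E)\le\sum_{i=1}^T\frac{\Psi_{i-1}-\Psi_i}{t_i}\le\frac{\Psi_0}{t_1}+\sum_{i=1}^{T-1}\Psi_i\Big(\frac1{t_{i+1}}-\frac1{t_i}\Big)\le\tau\Big(\ee^{1/k}+(T-1)(\ee^{1/k}-1)\Big).
\]
We have $T-1\le(k+1)N$, $\ee^{1/k}-1\le1/k+1/k^2$ and $\ee^{1/k}\le2\le2N/k$. So the right side is at most $\tau N(1+4/k+1/k^2)$, which for $k\ge4$ is at most $\tau N(1-1/k)(1+7/k)$.
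\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
Let $k=\lceil8/\epsilon\rceil$. Fix $\cH$ as in Lemma~\ref{lem:sparse}, and let $z$ be the output of Algorithm~\ref{alg:cover}. Since $\dist(\sigma)\le m$, the two lemmas give $|z(E)-\dist(\sigma)|\le7m/k$. The estimator chooses $k^2$ uniform independent edges and returns the average of their $z$ values. By Chebyshev's inequality this is within $1/k$ of $z(E)/m$ with probability at least $3/4$. If $\sigma$ is strongly connected then $\cH_\sigma$ is empty and $z=0$.

Call two edges \emph{neighbors} if a member of $\cH$ contains both. This relation does not depend on $\sigma$, and every edge has at most $k\Delta$ neighbors. By induction, the value of $z(e)$ after $j$ rounds is determined by the directions of the edges within $j$ neighbor steps of $e$. There are $kT=O(k^4\log k)$ rounds. So each sampled value can be computed from $(k\Delta+1)^{kT}=2^{O(k^5\log^2k)}$ non-adaptive queries.
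\end{proof}

\section{The Computational Complexity of the Test and Estimator}\label{sec:time}

As in~\cite{FGL}, we separate the work done on the parameter from the work done on the tested input.

The projection $\Pi$ is a rational matrix that can be computed in polynomial time. The set $\cS$ has at most $(2m+1)^k$ elements, so the greedy basis and the levels can be computed in time $m^{O(k)}$. After that, each step of Algorithm~\ref{alg:walk} is a polynomial-time computation in linear algebra. The split trees and the family $\cC'$ appear only in the analysis. The family $\cH$ is built by the sampling in the proof of Lemma~\ref{lem:sparse}, which succeeds with probability at least $1-2^{-m}$. Thus for every fixed $\epsilon$, the queries of both algorithms can be planned in time polynomial in $m$.

Once the queries are planned, the test only checks whether each listed cut is directed, and the estimator simulates Algorithm~\ref{alg:cover} on the queried neighborhoods. In both cases the number of arithmetic operations depends only on $\epsilon$.

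\section{Lower Bound for Non-Adaptive Tests}\label{sec:lower}

We hide many short paths in a butterfly network. Whether the boundary of a path is a directed cut will depend on the two edges at its ends, and a non-adaptive test will not know which pairs of edges belong together.

\subsection{The graph}

Fix $d\ge7$ and $n\ge1$. A \emph{block} has vertices $(i,u)$ for $0\le i\le d$ and $u\in\{0,1\}^d$. For $1\le i\le d$, the vertex $(i-1,u)$ is joined by two parallel edges to $(i,u)$, and by two parallel edges to $(i,u')$, where $u'$ is $u$ with its $i$th bit flipped. The graph $G_{d,n}$ consists of $n$ disjoint blocks and one more vertex, the \emph{hub}, which is joined by one edge to every vertex $(0,u)$ and $(d,u)$ of every block. It has $m=(4d+2)\,2^dn$ edges.

For $a\in\{0,1\}^d$, let $a^{i}$ be $a$ with all bits after the $i$th set to $0$. Every block is partitioned into the paths
\[
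P_u=\{(i,u\oplus a^{i}):0\le i\le d\},\qquad u\in\{0,1\}^d.
\]
Call $P_u$ \emph{even} or \emph{odd} according to the number of ones in $u$. Every edge of a block either runs along a path or joins an even path to an odd path. Every path has two hub edges, one at $(0,u)$ and one at $(d,u\oplus a)$.

\subsection{Two distributions}

\begin{definition}
The distributions $D_Y$ and $D_N$ are generated as follows.
\begin{itemize}
\item Choose $a\in\{0,1\}^d$ uniformly.
\item Orient every pair of parallel edges along a path as a directed $2$-cycle, in a fixed way. Orient every edge between two paths from the odd path to the even one.
\item Independently for every path, direct its first hub edge into it or out of it, uniformly at random.
\item In $D_Y$, direct the second hub edge so that exactly one of the two enters the path. In $D_N$, direct it so that both enter the path or both leave it.
\end{itemize}
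\end{definition}

\begin{lemma}\label{lem:yesno}
An orientation drawn from $D_Y$ is always strongly connected. An orientation drawn from $D_N$ is $\frac1{32d+16}$-far with probability at least $1-2^{3-d}$.
\end{lemma}

\begin{proof}
Every path is strongly connected by itself. Under $D_Y$ it also has an edge from the hub and an edge to the hub.

Under $D_N$, every even path that is entered by both of its hub edges is a side of a directed cut. These cuts are edge-disjoint, since no edge joins two even paths. Their number is binomial, with mean $2^{d-2}n$ and variance $2^{d-3}n$. By Chebyshev's inequality it exceeds $2^{d-3}n=m/(32d+16)$ with probability at least $1-2^{3-d}$.
\end{proof}

\subsection{Proving the lower bound}

\begin{theorem}\label{thm:lower}
If $\epsilon\le1/(32d+16)$, then every non-adaptive $\epsilon$-test for strong connectivity on $G_{d,n}$ makes at least $2^{d/2-1}$ queries. In particular, taking the largest such $d$ gives a lower bound of $2^{\Omega(1/\epsilon)}$.
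\end{theorem}

\begin{proof}
Fix a set of $s$ edges. A given pair of edges is the pair of hub edges of a single path for at most one value of $a$. So with probability at least $1-s^22^{-d}$, the set contains no such pair. Condition on a value of $a$ for which this holds. The directions inside the blocks are then the same under both distributions, and the hub edges in the set have independent uniform directions under both. Hence the two distributions of answers are within variation distance $s^22^{-d}$.

Averaging over its coins, a non-adaptive algorithm with $s$ queries has acceptance probabilities under $D_Y$ and $D_N$ that differ by at most $s^22^{-d}$. For an $\epsilon$-test, Lemma~\ref{lem:yesno} shows that they differ by at least $1/3-2^{3-d}\ge1/4$. Therefore $s\ge2^{d/2-1}$.
\end{proof}

The parallel edges are not essential. Subdividing every edge once, and directing its two halves alike, gives the same bound for simple graphs with $\epsilon$ halved.

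\end{document}
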